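\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sys}{\ensuremath{(\star)}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\RM}{RM}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}[lemma]{Open problem}
\newtheorem{AlphTheorem}{Theorem}
\renewcommand{\theAlphTheorem}{\Alph{AlphTheorem}}
\newtheorem{AlphCorollary}[AlphTheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Counting Affine Configurations over the Binary Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a balanced system of linear equations over $\F_2$ in $k$ variables. It is known that a subset of $\F_2^n$ of density $\alpha$ contains at least an $\alpha^{s}$ fraction of all solutions, where $s$ depends only on the system. For single equations and for affine subspaces one can take $s=k$, the value for a random set. We show that this fails in general. Puncturing any indecomposable self-dual code of length greater than two gives a counterexample that is tame in the sense of Gijswijt. The smallest has seven variables, which is best possible, and there are examples in which every implied equation is arbitrarily long.

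We also give a system in $46$ variables that is \emph{uncommon}: some $2$-colourings of $\F_2^n$ have fewer monochromatic solutions than a random colouring. These colourings are built from the Hamming weight modulo $8$. Whether every balanced system over a larger field is temperate remains open.
\end{abstract}

\section{Introduction}
We study systems of $m$ linearly independent equations
\begin{equation}\tag*{\sys}
a_{i1}x_1+\cdots+a_{ik}x_k=0\qquad (i=1,\ldots,m)
\end{equation}
with coefficients in a finite field $\F_q$ and unknowns $x_1,\ldots,x_k\in\F_q^n$. All systems will be \emph{balanced}: the coefficients in each equation add up to zero. The \emph{girth} of \sys{} is the least number of variables in a nonzero equation implied by \sys{}. We assume throughout that the girth is at least $3$, so that no two variables are forced to be equal.

For $S\subseteq\F_q^n$, write $\alpha(S)=|S|/q^n$, and let $t(S)$ be the fraction of solutions to \sys{} that have all their entries in $S$. A random set of density $\alpha$ has $t(S)\approx\alpha^k$. Following Saad and Wolf~\cite{SW}, we call the system
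\begin{itemize}
\item \emph{Sidorenko} if $t(S)\geq\alpha(S)^k$ for all $n$ and all $S\subseteq\F_q^n$;
\item \emph{common} if $t(S)+t(\F_q^n\setminus S)\geq 2^{1-k}$ for all $n$ and all $S\subseteq \F_q^n$.
\end{itemize}
By convexity, Sidorenko systems are common. This paper is about the case $q=2$. We first recall what is known.

\paragraph{Temperate systems and supersaturation}
A solution is \emph{generic} if it satisfies no balanced equations besides those implied by \sys{}. The system is \emph{temperate} if sets without generic solutions have exponentially small density. The cap set theorem~\cite{EG} is the best known instance. Gijswijt~\cite{Gij} proved that every \emph{tame} system is temperate, where tame means that any $m'\geq1$ independent implied equations together involve at least $2m'+1$ variables. He also showed that all systems are temperate for $q\in\{2,3\}$, a fact that goes back to~\cite{BQ} for $q=2$ and to~\cite{FP} for $q=3$. Further results on generic solutions can be found in~\cite{FY2}.

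In all these cases there is a counting version \cite[Corollary~C]{Gij}. For some constant $s$ and all small $\delta>0$, a set of size at least $q^{(1-\delta)n}$ contains $\Omega(q^{(k-m-s\delta)n})$ solutions. Frederickson and Yepremyan~\cite{FY1} studied such inequalities systematically, under the name \emph{weakly Sidorenko}. For a Sidorenko system one can take $s=k$, and random sets show that no smaller value is possible.

\paragraph{Larger fields}
For $q\geq3$ many systems are not Sidorenko. Fox, Pham and Zhao~\cite{FPZ} proved that a single equation is Sidorenko exactly when its nonzero coefficients can be split into pairs that add up to zero. This already excludes three-term progressions. Systems containing a four-term progression are uncommon~\cite{KLM,Ver}. Quadratic phases are a standard source of such examples~\cite{Gow}. Altman~\cite{Alt} showed that they can also make a system of complexity one fail to be Sidorenko.

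\paragraph{The binary field}
Over $\F_2$, a balanced equation has an even number of variables, all with coefficient $1$. So every equation implied by \sys{} is Sidorenko. Affine subspaces are Sidorenko as well, by the Cauchy--Schwarz inequality (see~\cite{FY1}). It is therefore natural to ask whether every binary system is Sidorenko, or at least common. We show that both answers are negative. We know of no earlier counterexample to either statement.

\subsection*{Main results}
From now on $q=2$. The \emph{code} of \sys{} is the space $C\subseteq\F_2^k$ of its scalar solutions. It determines the system up to equivalence.

\begin{AlphTheorem}\label{thm:A}
Let $D\subseteq\F_2^{k+1}$ be an indecomposable self-dual code with $k>1$, and let $C$ be obtained from $D$ by deleting one coordinate. The system with code $C$ is balanced and tame, has $k=2m+1$, and is not Sidorenko. Such systems exist with arbitrarily large girth.
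\end{AlphTheorem}

The smallest instance is the system
\begin{equation}\label{eq:hamming}
x_1+x_2+x_3+x_5=0,\qquad x_1+x_2+x_4+x_6=0,\qquad x_1+x_3+x_4+x_7=0.
\end{equation}
Its solutions are the tuples $(z,\,z+a,\,z+b,\,z+c,\,z+a+b,\,z+a+c,\,z+b+c)$. Every binary system in at most six variables is Sidorenko (Proposition~\ref{prop:six}).

Our second result concerns the weaker property of being common.

\begin{AlphTheorem}\label{thm:B}
Let $h\equiv10\pmod{16}$ be a positive integer. Consider the system in $k=1+\binom h2$ variables whose solutions are the tuples
\[
x_0=z,\qquad x_{ij}=z+y_i+y_j\quad(1\leq i<j\leq h),\qquad\text{where } y_1+\cdots+y_h=0.
\]
There is a $c>0$ such that for all large $n$, some $S\subseteq\F_2^n$ satisfies
\[
t(S)+t(\F_2^n\setminus S)\leq(1-c)\,2^{1-k}.
\]
In particular, there is an uncommon binary system of $37$ equations in $46$ variables.
\end{AlphTheorem}

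Both theorems have consequences for the bounds in~\cite{Gij}. Random sampling followed by deletion gives sets of size $\Omega(2^{mn/(k-1)})$ in which no solution has pairwise distinct entries. For the systems above, this exponent is not optimal.

\begin{AlphCorollary}\label{cor:C}
Let \sys{} be one of the systems in Theorem~\ref{thm:A} or Theorem~\ref{thm:B}.
\begin{itemize}
\item[\textup{(i)}] There is an $s>k$ such that for every small $\delta>0$ there are sets $S\subseteq\F_2^n$ of size at least $2^{(1-\delta)n}$ that contain only $O(2^{(k-m-s\delta)n})$ solutions.
\item[\textup{(ii)}] There are a $\gamma>0$ and sets $S\subseteq\F_2^n$ of size $\Omega\bigl(2^{(\frac m{k-1}+\gamma)n}\bigr)$ that contain no solution with pairwise distinct entries.
\end{itemize}
\end{AlphCorollary}

These results do not settle the main problem raised in~\cite{Gij}, which asks whether all balanced systems are temperate for $q\geq4$. They address the narrower question of how many solutions one can guarantee when $q=2$.

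\subsection*{Outline of the paper and proofs}
Section~\ref{sec:prelim} fixes notation and collects two standard lemmas. Section~\ref{sec:selfdual} contains the facts we need about self-dual codes.

In Section~\ref{sec:A} we prove Theorem~\ref{thm:A}. A quadric that contains the $k$ points of a solution also contains the deleted point. If the quadric has slightly fewer than half of all points, then this deficit is paid $k+1$ times instead of $k$ times.

In Section~\ref{sec:B} we prove Theorem~\ref{thm:B}. The gain from a quadric is cancelled, to first order, by its complement, so we use the Hamming weight modulo $8$ instead. On solutions, the weights of the $k$ entries satisfy a relation in which one coefficient is $3$ and all others are $1$. They satisfy no nonzero relation with coefficients in $\{0,\pm1\}$. This lets us choose the sign of the leading term.

Section~\ref{sec:large} contains the proof of Corollary~\ref{cor:C}, and Section~\ref{sec:conclusion} an open problem.

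\section{Preliminaries and notation}\label{sec:prelim}
We write $[k]=\{1,\ldots,k\}$ and $r=k-m=\dim C$. The all-ones vector is denoted by $\one$, so \sys{} is balanced if and only if $\one\in C$. The implied equations are the words of the dual code $C^\perp$. Asymptotic notation refers to $n\to\infty$.

\subsection*{Solution densities}
View $(x_1,\ldots,x_k)\in(\F_2^n)^k$ as an $n\times k$ matrix. It is a solution precisely when each of its rows lies in $C$. So a uniformly random solution consists of $n$ independent uniform codewords. For $f:\F_2^n\to\RR$ we put
\[
t(f)=\EE\, f(x_1)\cdots f(x_k),
\]
where the expectation is over a uniformly random solution. For indicator functions this agrees with the earlier definition. Note that $t(S\times S')=t(S)\,t(S')$.

\begin{lemma}\label{lem:round}
For every $f:\F_2^n\to[0,1]$ there is a set $S\subseteq\F_2^n$ with
\[
t(S)+t(\F_2^n\setminus S)\leq t(f)+t(1-f)+\tbinom k2\,2^{-n}.
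\]
\end{lemma}
\begin{proof}
Put each $x$ in $S$ independently with probability $f(x)$. A solution with pairwise distinct entries is monochromatic with probability $\prod_i f(x_i)+\prod_i(1-f(x_i))$. Since the girth is at least $3$, each event $x_i=x_j$ with $i\neq j$ holds for a $2^{-n}$ fraction of the solutions. Hence the inequality holds in expectation.
\end{proof}

\subsection*{Quadratic forms}
The \emph{polar form} of a quadratic form $R$ on a vector space over $\F_2$ is the bilinear form $\beta(u,v)=R(u+v)+R(u)+R(v)$.

\begin{lemma}\label{lem:gauss}
If the polar form of $R$ has rank $\rho$, then $|\EE_u(-1)^{R(u)}|\leq2^{-\rho/2}$.
\end{lemma}
\begin{proof}
The square of the mean equals $\EE_v(-1)^{R(v)}\,\EE_u(-1)^{\beta(u,v)}$. The inner mean is $1$ for a $2^{-\rho}$ fraction of all $v$, and it is $0$ for the others.
\end{proof}

For even $n$, let $Q$ be the elliptic form on $\F_2^n$,
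\[
Q(u)=u_1^2+u_1u_2+u_2^2+u_3u_4+\cdots+u_{n-1}u_n .
\]
Its polar form $\beta$ is nondegenerate. The first pair of coordinates contributes a factor $-\frac12$ to the mean of $(-1)^Q$, and every other pair contributes $\frac12$. Hence
\begin{equation}\label{eq:mu}
\mu:=\EE_u(-1)^{Q(u)}=-2^{-n/2}.
\end{equation}

\subsection*{Bilinear forms of a code}
For a binary code and a set $I$ of its coordinates, we define a symmetric bilinear form on the code by
\[
B_I(c,c')=\sum_{i\in I}c_ic_i'.
\]

\section{Self-dual codes}\label{sec:selfdual}
A code $D$ is \emph{self-dual} if $D=D^\perp$. For a word $c$ and a set $I$ of coordinates, let $c_I$ be the word that agrees with $c$ on $I$ and is zero elsewhere. We call $D$ \emph{indecomposable} if there is no nonempty proper subset $I$ of the coordinates with $c_I\in D$ for all $c\in D$. For self-dual $D$ we have
\begin{equation}\label{eq:decomp}
B_I=0\iff c_I\in D^\perp=D\text{ for all }c\in D.
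\end{equation}

\begin{lemma}\label{lem:selfdual}
Let $D$ be an indecomposable self-dual code with coordinates $0,1,\ldots,k$, where $k>1$. Let $C$ be obtained by deleting coordinate $0$. Then:
\begin{itemize}
\item[\textup{(i)}] the system with code $C$ is balanced and tame, and $k=2m+1$;
\item[\textup{(ii)}] its girth is at least the minimum distance of $D$;
\item[\textup{(iii)}] on $C$ we have $B_I\neq0$ for every nonempty $I\subseteq[k]$, and $\rank B_{[k]}=1$.
\end{itemize}
\end{lemma}
\begin{proof}
Every word of $D$ is orthogonal to itself and so has even weight. This has two consequences. First, $\one\in D^\perp=D$, so the system is balanced. Second, deleting a coordinate is injective on $D$, so we may identify $C$ with $D$. Thus $r=(k+1)/2$ and $m=(k-1)/2$.

The implied equations are the words of $D^\perp=D$ that vanish at coordinate $0$. This gives (ii). Suppose that $m'\geq1$ independent implied equations are supported in $I\subseteq[k]$, and let $E$ be their span. Since $E$ is self-orthogonal, $|I|\geq2m'$. If $|I|=2m'$, then $E$ is its own dual inside $\F_2^I$. For each $c\in D$ the word $c_I$ is orthogonal to $E$, so $c_I\in E\subseteq D$. This contradicts indecomposability. Hence $|I|\geq2m'+1$, which completes the proof of (i). In particular, the girth is at least $3$.

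The first part of (iii) follows from \eqref{eq:decomp}. Self-duality gives $B_{[k]}(c,c')=c_0c_0'$. This form has rank at most one, and it is nonzero by the first part.
\end{proof}

\subsection*{Reed--Muller codes}
The code $\RM(j,l)$ consists of the functions $\F_2^l\to\F_2$ given by polynomials of degree at most $j$. For $j\geq1$, the code $\RM(j,2j+1)$ is self-dual and has minimum distance $2^{j+1}$ \cite[Chapter~13]{MS}.

\begin{lemma}\label{lem:RM}
For $j\geq1$, the code $\RM(j,2j+1)$ is indecomposable.
\end{lemma}
\begin{proof}
Products of two words span $\RM(2j,2j+1)$, which is the code of all words of even weight. If $B_I=0$, then the indicator vector of $I$ is orthogonal to this code. So $I$ is empty or consists of all coordinates. Now apply \eqref{eq:decomp}.
\end{proof}

\section{Proof of Theorem A}\label{sec:A}
We prove a more general criterion.

\begin{proposition}\label{prop:criterion}
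Let $C$ be the code of \sys{}. Suppose that $B_I\neq0$ for every nonempty $I\subseteq[k]$, and that $\rank B_I=1$ for some $I$ with $|I|\geq2$. Then for every even $n>2k$, the quadric $S=\{u\in\F_2^n:Q(u)=0\}$ satisfies $t(S)<\alpha(S)^k$.
\end{proposition}
\begin{proof}
The indicator function of $S$ is $\frac12(1+(-1)^Q)$. So $\alpha(S)=\frac12(1+\mu)$, with $\mu$ as in \eqref{eq:mu}, and
\begin{equation}\label{eq:expand}
2^k\,t(S)=\sum_{I\subseteq[k]}\EE\,(-1)^{Q_I},\qquad\text{where } Q_I=\sum_{i\in I}Q(x_i).
\end{equation}
Choose a basis $e^1,\ldots,e^r$ of $C$. A uniformly random solution is given by $x_i=\sum_a e^a_iv_a$, where $v_1,\ldots,v_r$ are independent and uniform in $\F_2^n$. For any $\lambda_1,\ldots,\lambda_r\in\F_2$ we have
\begin{equation}\label{eq:Qsum}
Q\Bigl(\sum_a\lambda_av_a\Bigr)=\sum_a\lambda_a^2\,Q(v_a)+\sum_{a<b}\lambda_a\lambda_b\,\beta(v_a,v_b).
\end{equation}
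Applying this with $\lambda_a=e_i^a$ and summing over $i\in I$, we get
\begin{equation}\label{eq:QI}
Q_I=\sum_aB_I(e^a,e^a)\,Q(v_a)+\sum_{a<b}B_I(e^a,e^b)\,\beta(v_a,v_b).
\end{equation}

The polar form of $Q_I$, as a function of $(v_1,\ldots,v_r)$, is $B_I\otimes\beta$. It has rank $n\cdot\rank B_I$. If $\rank B_I\geq2$, then Lemma~\ref{lem:gauss} gives $|\EE(-1)^{Q_I}|\leq2^{-n}=\mu^2$.

Suppose next that $\rank B_I=1$. A symmetric matrix of rank one over $\F_2$ has entries $\lambda_a\lambda_b$ for some nonzero vector $\lambda$. Comparing \eqref{eq:QI} with \eqref{eq:Qsum}, we find $Q_I=Q(\sum_a\lambda_av_a)$. The vector $\sum_a\lambda_av_a$ is uniform in $\F_2^n$, so $\EE(-1)^{Q_I}=\mu$.

Only the empty set has $B_I=0$. Each of the $k$ singletons has $\rank B_I=1$, and by assumption so does at least one further set. Since $\mu<0$ and $|\mu|<2^{-k}$, equation \eqref{eq:expand} yields
\[
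2^k\,t(S)\leq1+(k+1)\mu+2^k\mu^2<1+k\mu\leq(1+\mu)^k=2^k\alpha(S)^k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Lemma~\ref{lem:selfdual} shows that the system is balanced and tame with $k=2m+1$, and that it satisfies the hypotheses of Proposition~\ref{prop:criterion}. So it is not Sidorenko. By Lemma~\ref{lem:RM} we may take $D=\RM(j,2j+1)$, and then the girth is at least $2^{j+1}$.
\end{proof}

\begin{remark}
The choice $D=\RM(1,3)$ gives the system \eqref{eq:hamming}. Here \eqref{eq:expand} can be evaluated exactly. The values of $Q$ on the eight points $z+\omega_1a+\omega_2b+\omega_3c$ add up to zero, so complementary subsets of these points give the same $Q_I$. An affinely independent subset $I$ contributes $\mu^{|I|}$. A plane contributes $\EE(-1)^{\beta(a,b)}=\mu^2$. Among the $35$ complementary pairs of $4$-subsets, $7$ are pairs of planes. Therefore
\[
t(S)=2^{-7}\bigl(1+8\mu+35\mu^2+56\mu^3+28\mu^4\bigr).
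\]
For $n=10$ the quadric has $496$ points, and $t(S)<\alpha(S)^{7.03}$. On the other hand, every set $S$ satisfies $t(S)\geq\alpha(S)^8$, because three-dimensional affine subspaces are Sidorenko.
\end{remark}

No smaller counterexample exists.

\begin{proposition}\label{prop:six}
Every binary system in at most six variables is Sidorenko.
\end{proposition}
\begin{proof}
The case $m=0$ is trivial. Otherwise, let $J$ be the set of variables that occur in the equations. The nonzero words of $C^\perp$ have even weight at least $4$, and their weights add up to $2^{m-1}|J|$. Hence $2^{m-1}|J|\geq4(2^m-1)$. As $|J|\leq6$, either $m=1$, or $m=2$, $|J|=6$ and all three nonzero words have weight $4$.

In both cases $J$ splits into pairs on which every word of $C^\perp$ is constant. For $m=1$, any pairing works. For $m=2$, pair the two coordinates of $J$ at which a given nonzero word vanishes.

Let $f$ be the indicator function of $S$, and put $\hat f(\xi)=\EE_u f(u)(-1)^{\xi\cdot u}\in\RR$. Fourier inversion gives
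\[
t(S)=\sum\hat f(\xi_1)\cdots\hat f(\xi_k),
\]
where the sum is over the $n\times k$ matrices $(\xi_1,\ldots,\xi_k)$ with all rows in $C^\perp$. By the pairing, each term is a product of squares and a power of $\hat f(0)=\alpha(S)$. So all terms are nonnegative. The zero matrix contributes $\alpha(S)^k$.
\end{proof}

\section{Proof of Theorem B}\label{sec:B}
Fix $h\equiv10\pmod{16}$. We regard the variables $x_{ij}=x_{ji}$ as the edges of the complete graph on $[h]$. For $U\subseteq[h]$ of even size, let $c^U$ be the word that equals $1$ on the edges between $U$ and its complement, and $0$ on the other edges and at coordinate $0$. The code $C$ of the system consists of the words $c^U$ and $c^U+\one$. Since $c^U$ determines $U$ up to complementation, $\dim C=h-1$. For $h=10$ this gives $k=46$ and $m=37$. Any two coordinates are separated by a word $c^U$ with $|U|=2$, so the girth is at least $3$.

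All weights of the words $c^U$ are divisible by $8$. These triply even codes appear in the work of Betsumiya and Munemasa~\cite{BM}. The Hamming weight modulo $8$, which we use below, is an example of a nonclassical polynomial in the sense of Tao and Ziegler~\cite{TZ}.

\subsection*{Relations modulo eight}
For $s\in(\ZZ/8\ZZ)^k$ and $c\in\F_2^k$, let $\langle s,c\rangle\in\ZZ/8\ZZ$ be the sum of the entries of $s$ on the support of $c$. Put
\[
\Lambda=\{s\in(\ZZ/8\ZZ)^k:\langle s,c\rangle=0\text{ for all }c\in C\}.
\]

\begin{lemma}\label{lem:three}
The vector with $s_0=3$ and $s_{ij}=1$ for all $i<j$ lies in $\Lambda$.
\end{lemma}
\begin{proof}
If $|U|=2b$, then $c^U$ has weight $4b(h/2-b)$. As $h/2$ is odd, this is divisible by $8$. Since $\binom h2\equiv5\pmod8$, we also have $\langle s,\one\rangle=0$. Finally, $\langle s,c^U+\one\rangle=\langle s,\one\rangle-\langle s,c^U\rangle=0$.
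\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:rigid}
The only vector in $\Lambda$ with all entries in $\{0,1,-1\}$ is the zero vector.
\end{lemma}
\begin{proof}
Let $s$ be such a vector, and regard its entries as integers. Put $d_i=\sum_{j\neq i}s_{ij}$. Taking $U=\{i,j\}$ gives
\[
d_i+d_j\equiv2s_{ij}\pmod8\qquad(i\neq j).
\]
In particular, all $d_i$ have the same parity $\kappa\in\{0,1\}$. Define $u_i\in\ZZ/4\ZZ$ by
\begin{equation}\label{eq:d}
d_i\equiv2u_i+\kappa\pmod8 .
\end{equation}
Then
\begin{equation}\label{eq:s}
s_{ij}\equiv u_i+u_j+\kappa\pmod4 .
\end{equation}
Since $s_{ij}\in\{0,\pm1\}$, the right-hand side of \eqref{eq:s} determines $s_{ij}$, and it is never equal to $2$.

\medskip\noindent\emph{Case $\kappa=0$.}
We have $u_i+u_j\neq2$ for $i\neq j$. So each of the values $1$ and $3$ occurs at most once among the $u_i$, and the values $0$ and $2$ do not both occur. Call $i$ \emph{ordinary} if $u_i$ is even. All ordinary indices have the same value $u_i=\tau\in\{0,2\}$, and there are at least $h-2$ of them.

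By \eqref{eq:s}, we have $s_{ij}=0$ when $i$ and $j$ are both ordinary. Hence $|d_i|\leq2$ for ordinary $i$. By \eqref{eq:d}, this forces $\tau=0$ and $d_i=0$.

Suppose that some index $a$ is not ordinary. Then $s_{ia}$ has the same value $\pm1$ for all ordinary $i$. Since $d_i=0$, there is a second index $b$ that is not ordinary, and $u_b=-u_a$. So $s_{ab}=0$ and $d_a=\pm(h-2)\equiv0\pmod8$. This contradicts \eqref{eq:d}, because $u_a$ is odd. Thus every index is ordinary and all $s_{ij}$ vanish. From $\langle s,\one\rangle=0$ we get $s_0=0$.

\medskip\noindent\emph{Case $\kappa=1$.}
Now $u_i+u_j\neq1$ for $i\neq j$. So the values $0$ and $1$ do not both occur, and neither do $2$ and $3$. The set of values taken by the $u_i$ is therefore equal to $\{0,3\}$ or $\{1,2\}$, or it is contained in $\{0,2\}$ or $\{1,3\}$.

Suppose that $a\geq1$ indices have value $0$ and the other $b\geq1$ have value $3$. By \eqref{eq:s}, the entry $s_{ij}$ is $1$ inside the first class, $-1$ inside the second, and $0$ between the classes. Now \eqref{eq:d} reads $a-1\equiv1$ and $1-b\equiv7\pmod8$. So $h=a+b\equiv4\pmod8$, a contradiction.

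Suppose that $a\geq1$ indices have value $1$ and the other $b\geq1$ have value $2$. Then $s_{ij}$ is $-1$ inside the first class, $1$ inside the second, and $0$ between the classes. This time \eqref{eq:d} reads $1-a\equiv3$ and $b-1\equiv5\pmod8$. Again $h\equiv4\pmod8$, a contradiction.

Replacing $s$ by $-s$ replaces each $u_i$ by $3-u_i$. So in the remaining cases we may assume that $a\geq0$ indices have value $0$ and the other $b\geq0$ have value $2$. Then $s_{ij}$ is $1$ inside the classes and $-1$ between them. For an index of the first class, \eqref{eq:d} gives $a-1-b\equiv1\pmod 8$. For an index of the second class it gives $b-1-a\equiv5\pmod8$. Either way, $a-b\equiv2\pmod8$. Since $a+b\equiv2\pmod8$, it follows that $4\mid b$. Therefore
\[
\sum_{i<j}s_{ij}=\binom h2-2ab\equiv5\pmod8 .
\]
Now $\langle s,\one\rangle=0$ forces $s_0\equiv3\pmod8$, which is impossible.
\end{proof}

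\subsection*{The colouring}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\zeta=e^{2\pi\mathrm{i}/8}$ and $0\leq\eta\leq\frac18$. Define $\gamma_a$ for $a\in\ZZ/8\ZZ$ by
\[
\gamma_0=\tfrac12,\qquad\gamma_{\pm1}=\tfrac18,\qquad\gamma_{\pm3}=-\eta,\qquad\gamma_{\pm2}=\gamma_4=0 .
\]
Writing $|u|$ for the Hamming weight of $u\in\F_2^n$, we set
\[
f_n(u)=\sum_a\gamma_a\zeta^{a|u|}=\frac12+\frac14\cos\frac{\pi|u|}4-2\eta\cos\frac{3\pi|u|}4 .
\]
This function takes values in $[0,1]$.

In this paragraph we number the variables $1,\ldots,k$. The rows of a random solution are independent uniform words of $C$. Expanding the product in the definition of $t$ therefore gives
\[
t(f_n)=\sum_{s\in(\ZZ/8\ZZ)^k}\gamma_{s_1}\cdots\gamma_{s_k}\,\theta(s)^n,\qquad\text{where }\theta(s)=\EE_{c\in C}\,\zeta^{\langle s,c\rangle}.
\]
If $s\in\Lambda$, then $\theta(s)=1$. If $s\notin\Lambda$, then $\theta(s)$ is an average of roots of unity that are not all equal, since the zero word contributes $1$. In that case $|\theta(s)|<1$. It follows that
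\[
\lim_{n\to\infty}t(f_n)=P(\eta):=\sum_{s\in\Lambda}\gamma_{s_1}\cdots\gamma_{s_k}.
\]

Passing from $f_n$ to $1-f_n$ keeps $\gamma_0$ and changes the sign of $\gamma_a$ for odd $a$. Every $s\in\Lambda$ has an even number of odd entries, because $\langle s,\one\rangle=0$. Hence $t(1-f_n)$ also tends to $P(\eta)$.

The function $P$ is a polynomial in $\eta$. Its constant term comes from the vectors in $\Lambda$ with entries in $\{0,\pm1\}$. By Lemma~\ref{lem:rigid}, this term is $2^{-k}$. Its linear term comes from the vectors with exactly one entry $\pm3$ and all other entries in $\{0,\pm1\}$. Each of these contributes a negative multiple of $\eta$, and by Lemma~\ref{lem:three} there is at least one. So $P'(0)<0$, and we can fix $\eta>0$ with $P(\eta)<2^{-k}$. The theorem now follows from Lemma~\ref{lem:round}.
\end{proof}

\section{Large sets with few solutions}\label{sec:large}
The argument for part (ii) below is the one that Conlon, Lee and Sidorenko~\cite{CLS} used for hypergraphs.

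\begin{proof}[Proof of Corollary~\ref{cor:C}]
The system is not Sidorenko, by Theorem~\ref{thm:A} or, since Sidorenko systems are common, by Theorem~\ref{thm:B}. Choose $S_0\subseteq\F_2^{n_0}$ of density $\alpha$ with $t(S_0)=\rho\alpha^k$ and $\rho<1$. Then $0<\alpha<1$. The constant solutions give
\begin{equation}\label{eq:trivial}
\rho\alpha^k\geq\alpha\,2^{-(r-1)n_0}.
\end{equation}
In particular $\rho>0$, so $t(S_0)=\alpha^s$ for some $s>k$.

(i) Let $0<\delta<\log_2(1/\alpha)/n_0$. Put $j=\lfloor\delta n/\log_2(1/\alpha)\rfloor$ and $S=S_0^j\times\F_2^{n-jn_0}$. This set has density $\alpha^j\geq2^{-\delta n}$. It contains $\alpha^{sj}2^{rn}=O(2^{(r-s\delta)n})$ solutions.

(ii) It suffices to treat $n=jn_0$, since passing to a subspace of codimension less than $n_0$ costs only a constant factor. Define $p>0$ by
\[
p^{k-1}\bigl(\rho\alpha^{k-1}2^{(r-1)n_0}\bigr)^j=\tfrac12 .
\]
By \eqref{eq:trivial} we have $p\leq1$. Keep each element of $S_0^j$ independently with probability $p$. The expected number of elements kept is $p\alpha^j2^n$. The expected number of surviving solutions with pairwise distinct entries is at most
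\[
p^k(\rho\alpha^k)^j2^{rn}=\tfrac12\,p\alpha^j2^n .
\]
Delete one entry from each such solution. For some outcome, the number of elements left is at least
\[
\tfrac12\,p\alpha^j2^n\geq\tfrac14\,\rho^{-j/(k-1)}\,2^{n-(r-1)n/(k-1)}=\tfrac14\,\rho^{-j/(k-1)}\,2^{mn/(k-1)} .
\]
So we can take $\gamma=\log_2(1/\rho)/((k-1)n_0)$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
For a binary system, let $\sigma$ be the infimum of all $s$ such that $t(S)\geq\alpha(S)^s$ for every $n$ and every $S\subseteq\F_2^n$. We have shown that $\sigma$ can exceed $k$, but the gaps that we exhibit are small. For the system \eqref{eq:hamming} we know that $7.03<\sigma\leq8$. The solutions of any binary system lie in affine subspaces of dimension $r-1$, so the Cauchy--Schwarz inequality gives $\sigma\leq2^{r-1}$. This bound can be exponential in $k$.

\begin{problem}
Is there an absolute constant $K$ such that $\sigma\leq Kk$ for every balanced binary system in $k$ variables?
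\end{problem}

For $q\geq4$ it is not known whether the corresponding exponent is always finite. This is the problem from~\cite{Gij} mentioned in the introduction. Our constructions give no unbounded exponent, and they leave that problem open, also for systems of Cauchy--Schwarz complexity one.

\end{document}
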